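\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\Sm}{\mathcal{S}_m}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Affine linear and $\mathrm{D}_4$ symmetric lattice equations:\\ integrability of the symmetry reductions}
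\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tongas, Tsoubelis and Xenitidis showed that every affine linear lattice equation with the symmetries of the square has a five-point symmetry, which in general reduces it to a four-dimensional mapping. They left the algebraic entropy of these mappings open. We study the reductions of Viallet's seven-parameter form of these equations by autonomous symmetries of arbitrary orders $p$, $q$ in the two lattice directions. For every irreducible equation, the reduction is a pair of commuting birational maps in dimension $2(p+q)$ whose degrees grow at most quadratically. The maps are Liouville integrable under an explicit condition, which holds for all but four cases of the Adler--Bobenko--Suris list. For the generic equation, Q4, they are linearized on Prym varieties. In the five-point case the integrals are given in closed form, and quadratic growth is attained.
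\end{abstract}

\section{Introduction}

Solutions invariant under higher symmetries connect integrable equations in two variables with finite-dimensional mechanics. The model is Novikov's theorem that the stationary equations of the Korteweg--de Vries (KdV) hierarchy are completely integrable \cite{Nov}. On the lattice, symmetry constraints go back to Nijhoff and Papageorgiou \cite{NP}.

Tongas, Tsoubelis and Xenitidis \cite{TTX} proved that an affine linear equation with the symmetries of the square has a three-point symmetry in each lattice direction. A combination of the two reduces the equation to a four-dimensional mapping. They lowered the dimension to three in the presence of a compatible point symmetry, and treated the lattice potential KdV equation in this way. For other members of the class they asked for the algebraic entropy \cite{BV} of the mappings.

The symmetries themselves are now well understood. The equations of Adler, Bobenko and Suris (ABS) \cite{ABS} have infinite hierarchies of them \cite{RH,LPSY,Xen,Ras}. The whole class fits into Viallet's family $Q_V$ \cite{Via,Xen}, for which recursion operators are known \cite{MWX}. Results on reduced mappings, on the other hand, mostly concern periodic reductions. They include first integrals \cite{KQ}, Liouville integrability and degree growth for equations of KdV type \cite{HKQT,Kam}, and more general degree estimates subject to a conjecture \cite{RT}. The work closest to ours is that of Xu, Cao and Nijhoff \cite{XCN}, who obtain integrable symplectic maps for the equation Q1 by nonlinearizing its Lax pair. We know of no integrability or entropy result for the reductions of $Q_V$, or of Q4, by generalized symmetries, even in the five-point case.

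In this paper we treat the reductions by symmetries of all orders at once. The main result, Proposition \ref{main}, states that their entropy always vanishes, that they are Liouville integrable under a mild condition, and that for Q4 they are translations on abelian varieties. No point symmetry is needed, and the rank condition of \cite{TTX} is not assumed.

The proof identifies the reductions of Q4 with B\"acklund transformations of an elliptic Gaudin model with two poles of arbitrary orders, and then specializes the coefficients. Several tools are borrowed. The hierarchy is generated by Rasin's Gardner expansion \cite{Ras}, and the Lax pair of Q4 is Nijhoff's \cite{Nij}. Spin variables for this hierarchy are known from its relation to the Landau--Lifshitz equation \cite{AS}. The Gaudin model and the involution argument are described in \cite{RS}, and B\"acklund transformations of that model were constructed in \cite{Zul}. The interpretation of such transformations as modifications of bundles and as translations is found in \cite{LOZ,KV}.

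Section \ref{prel} fixes the notation, and Section \ref{sym} puts the hierarchy in a form valid for the whole class. The reductions and the main result are stated in Section \ref{red}. The proof occupies Sections \ref{lax}--\ref{lin}, with one step deferred to the Appendix. Section \ref{five} applies the result to the ABS equations and to the five-point constraint, and Section \ref{concl} lists what remains open.

\section{Preliminaries on the class of equations}\label{prel}

We write $u_{(i,j)}=u(n+i,m+j)$, denote the shifts by $\Sn$, $\Sm$, and put
$$(u,x,y,v)=(u_{(0,0)},u_{(1,0)},u_{(0,1)},u_{(1,1)}).$$
Let $\cQ$ be the set of irreducible affine linear polynomials over $\C$ such that
\begin{equation}\label{klein}
Q(u,x,y,v)=Q(x,u,v,y)=Q(y,v,u,x).
\end{equation}
It is open in the seven-dimensional space $Q_V$. For fixed lattice parameters, the $\mathrm{D}_4$-symmetry of \cite{TTX} implies either (\ref{klein}) or that both reflections change the sign of $Q$ \cite{Xen}. In the second case $Q$ is a combination of the coefficients of the Wronskian of $(w-u)(w-v)$ and $(w-x)(w-y)$. The equation is then M\"obius equivalent to $u+v=x+y$ or $uv=xy$, and we leave it aside.

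The equation $Q=0$ expresses every $u_{(i,j)}$ through the values on the two axes. Let $\cF$ be the field of rational functions of these values. The shifts are automorphisms of $\cF$, and $R\in\cF$ is a \emph{symmetry} if
\begin{equation}\label{det}
Q_uR+Q_x\,\Sn R+Q_y\,\Sm R+Q_v\,\Sn\Sm R=0 .
\end{equation}
The horizontal, vertical and diagonal biquadratics of $Q$ are
$$h(u,x)=QQ_{yv}-Q_yQ_v,\qquad k(u,y)=QQ_{xv}-Q_xQ_v,\qquad G(x,y)=QQ_{uv}-Q_uQ_v .$$
They are symmetric, and nonzero because $Q$ is irreducible. The quadratic polynomials $h(u,\cdot)$ and $k(u,\cdot)$ have the same discriminant $r(u)$ \cite{ABS}. On $Q=0$ we have
\begin{equation}\label{prod}
\begin{gathered}
Q_yQ_v=-h(u,x),\qquad Q_xQ_v=-k(u,y),\qquad Q_uQ_y=-k(x,v),\\
Q_uQ_v=-G(x,y),\qquad Q_xQ_y=-G(u,v).
\end{gathered}
\end{equation}

Let $\g\cong\mathfrak{sl}_2$ be the space of polynomials $c(w)$ of degree at most two, regarded as vector fields $c(w)\partial_w$. A M\"obius transformation $g$ acts on it by push-forward $g_*$ and preserves the form
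$$\la c_1,c_2\ra=c_1'c_2'-c_1c_2''-c_1''c_2 .$$
Note that $\la c,c\ra$ is the discriminant of $c$. We put
$$e_\xi=(w-\xi)^2,\qquad s(\xi,\eta)=\frac{(w-\xi)(w-\eta)}{\xi-\eta}.$$
Then $\la s,s\ra=1$, $g_*s(\xi,\eta)=s(g\xi,g\eta)$, $\la c,e_\xi\ra=-2c(\xi)$, and
\begin{equation}\label{spin}
\la c,s\ra=c'(\xi)-\frac{2c(\xi)}{\xi-\eta},\qquad
\partial_\xi\la c,s\ra=\frac{2c(\eta)}{(\xi-\eta)^2},\qquad
\partial_\eta\la c,s\ra=-\frac{2c(\xi)}{(\xi-\eta)^2}.
\end{equation}
A symmetric biquadratic $f$ defines a self-adjoint operator $\hat f$ on $\g$ by
$$(\hat fc)(\xi)=-\tfrac12\la f(\xi,\cdot),c\ra,\qquad\text{so that}\qquad \hat fe_\xi=f(\xi,\cdot).$$
The biquadratic $(\xi-\eta)^2$ gives the identity. In this notation the horizontal three-point symmetry of \cite{TTX} is
\begin{equation}\label{three}
\big(\hat h\,s(u_{(1,0)},u_{(-1,0)})\big)(u)=\frac{h(u,x)}{u_{(1,0)}-u_{(-1,0)}}-\frac12\,\partial_xh(u,x).
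\end{equation}

\section{Generalized symmetries of arbitrary order}\label{sym}

We need the hierarchy in a form that is polynomial in the coefficients of $Q$.

Let $W$ be the space of polynomials $P(y,v)$ that are affine in each variable, with the nondegenerate quadratic form $\Delta(P)=PP_{yv}-P_yP_v$. The multiples of the polynomials $\nu_{u,x}=(u-v)(x-y)$ are dense in its null cone, and the polar form satisfies $\Delta(\nu_{u,x},P)=\frac12P(x,u)$. Define an endomorphism $T$ of $W$ by $T\nu_{u,x}=Q(u,x,\cdot,\cdot)$. Condition (\ref{klein}) says that $T$ is self-adjoint and commutes with the exchange of $y$ and $v$. Hence the binomial series
\begin{equation}\label{Qt}
Q^t(u,x,\cdot,\cdot)=(1+tT^2)^{1/2}\,\nu_{u,x}
\end{equation}
also satisfies (\ref{klein}).

The horizontal biquadratic of $Q^t$ is $\Delta(\nu_{u,x},(1+tT^2)\nu_{u,x})=t\,h$. Denote the other two by $k^t$ and $G^t$. If $Q^t=\nu_{u,x}+tP(u,x,y,v)+\dots$, then the terms of first order in the horizontal and vertical biquadratics are $tP(u,x,x,u)$ and $-tP(u,y,y,u)$. Therefore
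$$h_t:=-k^t/t=h+O(t).$$

\begin{lm}\label{roots}
There are unique series $w^\pm=\sum_{j\ge0}w_j^\pm t^j\in\cF[[t]]$ with
$$Q^t(u,x,w^\pm,\Sn w^\pm)=0,\qquad w_0^\pm=u_{(\pm1,0)} .$$
The coefficient $w_j^\pm$ is polynomial in the coefficients of $Q$. It depends only on $u_{(0,0)},\dots,u_{(\pm(j+1),0)}$, and is a nonconstant M\"obius function of the last of these.
\end{lm}

\begin{proof}
Solving $Q^t=0$ for $y$ gives $y=x+t\,\chi(t,v)$. The coefficients of the series $\chi$ have only powers of $v-u$ as denominators. Since $\partial y/\partial v=th/(Q^t_y)^2$, we have $\chi_v(0,v)=h(u,x)/(v-u)^2$.

The equation $w^+=x+t\,\chi(t,\Sn w^+)$ determines the coefficients recursively. It gives $w_1^+=\chi(0,u_{(2,0)})$. For $j\ge2$ it gives $w_j^+=\chi_v(0,u_{(2,0)})\,\Sn w_{j-1}^+$ plus a function of $u_{(0,0)},\dots,u_{(j,0)}$. The claims for $w^+$ follow by induction, and those for $w^-$ by the reflection $n\to-n$.
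\end{proof}

In particular, $u$ and the $w_j^\pm$ with $j<p$ are birational coordinates for the values $u_{(j,0)}$ with $|j|\le p$. We set
$$s_1(t)=s(w^+,w^-),\qquad R_1(t)=\big(\hat h_t\,s_1(t)\big)(u).$$
The same construction in the vertical direction, applied to $Q(u,y,x,v)$, gives series $\bar w^\pm$, $s_2(t)$ and $R_2(t)$. By (\ref{three}), $R_1(0)$ and $R_2(0)$ are the symmetries of \cite{TTX}.

\begin{prop}\label{hier}
For every $Q\in\cQ$, all coefficients of $R_1(t)$ and $R_2(t)$ are symmetries.
\end{prop}

For the ABS equations this is Rasin's construction \cite{Ras}. Only the uniform choice (\ref{Qt}) of the B\"acklund transformation is particular to this paper. A proof is included in Section \ref{lax}.

\section{Symmetry reductions and Cauchy problems}\label{red}

Fix $p,q\ge1$, put $N=p+q$, and choose
$$a(t)=\sum_{j=1}^pa_jt^{-j},\qquad b(t)=\sum_{j=1}^qb_jt^{-j},\qquad a_pb_q\ne0 .$$
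The general combination of orders $p$ and $q$ from the two hierarchies is
\begin{equation}\label{R}
R=\res_{t=0}\,(aR_1-bR_2).
\end{equation}
It depends on the $2N+1$ values on the \emph{cross} $\{u_{(j,0)}:|j|\le p\}\cup\{u_{(0,j)}:|j|\le q\}$. An \emph{invariant solution} satisfies $Q=0$ and $R=0$ at every site. The choice $a=1/t$, $b=-\lambda/t$ gives the constraint of \cite{TTX}.

\begin{lm}\label{cauchy}
The equation $R=0$ can be solved uniquely for each of the four end values of the cross, and the four solutions describe one irreducible hypersurface $\cM$. The shifts $\Sn$, $\Sm$ induce birational maps $\Phi$, $\Psi$ of $\cM$.
\end{lm}

\begin{proof}
By (\ref{spin}),
\begin{equation}\label{top}
\frac{\partial R}{\partial w^\pm_{p-1}}=\mp a_p\,\frac{h(u,u_{(\mp1,0)})}{(u_{(1,0)}-u_{(-1,0)})^2}.
\end{equation}
The function $R$ is affine in $w_{p-1}^\pm$ if $p>1$, and M\"obius if $p=1$. By Lemma \ref{roots} it is a nonconstant M\"obius function of each end value of the row, and similarly for the column. Also, $R$ is a function of the row minus a function of the column. So solving for an end value on one axis gives a function that depends on both end values on the other axis. The numerator of $R$ has degree one in each end value, and hence a single irreducible factor of it contains all four. This factor defines $\cM$.

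To define $\Phi$, forget $u_{(-p,0)}$, use $Q=0$ to replace the column $u_{(0,j)}$ by the column $u_{(1,j)}$, and find $u_{(p+1,0)}$ from $\Sn R=0$. Each step is birational. The map $\Psi$ is defined in the same way.
\end{proof}

We take the $2N$ values on the cross other than $u_{(-p,0)}$ as initial data. The values in the row are independent on $\cM$, and so are those in the column. Therefore the identities in $\cF$ derived below can be restricted to $\cM$, where $\Sn$ and $\Sm$ become composition with $\Phi$ and $\Psi$.

Let $\cO$ be the $2N$-dimensional space with coordinates $w_j^\pm$ ($j<p$) and $\bar w_j^\pm$ ($j<q$), where $w_0^+\ne w_0^-$ and $\bar w_0^+\ne\bar w_0^-$. Put
\begin{equation}\label{omega}
\omega=\res_{t=0}\big(a\,\sigma(w^+,w^-)+b\,\sigma(\bar w^+,\bar w^-)\big),\qquad
\sigma(\xi,\eta)=\frac{d\xi\wedge d\eta}{(\xi-\eta)^2}.
\end{equation}
This form is closed. Its matrix consists of anti-triangular blocks with nonzero anti-diagonal entries, so it is symplectic on $\cO$. We use the same letter for its pull-back to $\cM$.

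Call $Q$ \emph{elliptic} if it is M\"obius equivalent to a multiple of the polynomial Q4 in (\ref{Q4}) below. A generic member of $Q_V$ is M\"obius equivalent to Q4 \cite{Via,MWX}, so the elliptic equations contain a dense Zariski open subset of $\cQ$.

\begin{prop}\label{main}
Let $Q\in\cQ$ and let $R$ be given by (\ref{R}).
\begin{enumerate}
\item[(i)] The maps $\Phi$ and $\Psi$ commute, and $u(n,m)=u\circ\Phi^n\Psi^m$ is the invariant solution with generic initial data. As a rational function of these data it satisfies
$$\deg u(n,m)\le C\,(1+n^2+m^2),$$
where $C$ depends only on $p$ and $q$. In particular, the algebraic entropy is zero.
\item[(ii)] Both maps preserve $\omega$ and the $N$ rational functions (\ref{int}) below. Suppose that $r\not\equiv0$ and that $h(u,x)$ is not a function of $u$ times a function of $x$. Then $\omega$ is nondegenerate on a dense open subset of $\cM$, and these integrals are independent and in involution. Thus the maps are Liouville integrable.
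\item[(iii)] If $Q$ is elliptic, a generic level set of the integrals has two components. Each is birational to the $N$-dimensional Prym variety of a double cover of an elliptic curve. The maps $\Phi$ and $\Psi$ exchange the components, and $\Phi^n\Psi^m$ is a translation on each of them when $n+m$ is even.
\end{enumerate}
\end{prop}

\begin{rem}\label{spec}
For fixed $p$ and $q$, the triples $(Q,a,b)$ form an open subset $\cU$ of an affine space. The formulas for $\Phi^{\pm1}$ and $\Psi^{\pm1}$ are rational in these parameters, and they define birational maps at \emph{every} point of $\cU$. So the components of any composite map are fractions whose denominators do not vanish identically at any point of $\cU$. The same holds for the shifts in $\cF$. Consequently, an identity between such functions that holds for elliptic $Q$ holds on all of $\cU$. Moreover, the degree of such a function takes its largest value on a dense open subset of $\cU$.
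\end{rem}

\section{A Lax representation for the elliptic equations}\label{lax}

\subsection{The equation Q4}

Let $\varphi(z)=\sqrt\kappa\,\mathrm{sn}(\rho z/\sqrt\kappa;\kappa)$, with $\kappa^2\ne0,1$ and $\rho\ne0$. Its zeros and poles form a lattice $\Lambda$, with generators $\tau_1$, $\tau_2$ such that $\varphi(z+\tau_1)=-\varphi(z)$ and $\varphi(z+\tau_2)=1/\varphi(z)$. In Hietarinta's form \cite{Hie}, Q4 is
\begin{equation}\label{Q4}
\begin{split}
Q_{\alpha,\beta}={}&\varphi(\alpha)(ux+yv)-\varphi(\beta)(uy+xv)-\varphi(\alpha-\beta)(uv+xy)\\
&+\varphi(\alpha)\varphi(\beta)\varphi(\alpha-\beta)(1+uxyv),
\end{split}
\end{equation}
where $\alpha,\beta,\alpha-\beta\notin\Lambda$. Our constructions commute with unimodular M\"obius transformations, so we take $Q$ to be a multiple of $Q_{\alpha,\beta}$. Put
$$f_z(\xi,\eta)=\frac{\rho\big(\xi^2+\eta^2-\varphi(z)^2(1+\xi^2\eta^2)\big)-2\varphi'(z)\,\xi\eta}{\varphi(z)}=-f_{-z}(\xi,\eta).$$
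The addition theorem reads $f_z(\varphi(\zeta),\varphi(\zeta-z))=0$. It shows that the biquadratics of $Q_{\alpha,\beta}$ are $f_{-\alpha}$, $f_\beta$ and $f_{\alpha-\beta}$, each multiplied by $\varphi(\alpha)\varphi(\beta)\varphi(\alpha-\beta)/\rho$. Rescaling $z$, $\alpha$ and $\beta$ changes $\rho$, so we may assume that for $Q$
\begin{equation}\label{norm}
h=f_{-\alpha},\qquad k=f_\beta,\qquad G=f_{\alpha-\beta}.
\end{equation}

The operator $F_z=\hat f_z$ has the eigenvectors $w$, $1+w^2$, $1-w^2$, with eigenvalues
\begin{equation}\label{eig}
F^{(1)}_z=\varphi'/\varphi,\qquad F^{(2)}_z=\rho\,(\varphi^{-1}-\varphi),\qquad F^{(3)}_z=\rho\,(\varphi^{-1}+\varphi).
\end{equation}
Hence $F_z=z^{-1}+O(z)$, its poles lie in $\Lambda$, and
\begin{equation}\label{euler}
dF_z/dz=-\adj F_z .
\end{equation}

We write a $\g$-valued function of $z$ as $c(z)$ or $c(z,w)$. Call it \emph{twisted} if it is meromorphic and the shifts of $z$ by $\tau_1$ and $\tau_2$ act on it as the transformations $w\to-w$ and $w\to1/w$. For constant $c\in\g$, the function $F_{z-\zeta}\,c$ is twisted. A twisted function without poles is constant and fixed by both transformations, so it vanishes. Thus twisted functions are determined by their principal parts, and these can be prescribed freely. The scalar product of two twisted functions is elliptic with periods $\Lambda$.

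\subsection{The Lax pair}

Let $L=L(z)$ be the M\"obius transformation $w\mapsto\tilde w$ defined by $Q_{\alpha,z}(u,x,w,\tilde w)=0$. Let $\bar L$ be defined in the same way by $Q_{\beta,z}(u,y,w,\tilde w)=0$. The three-dimensional consistency of Q4 \cite{Nij,ABS,Hie} is the identity
\begin{equation}\label{cube}
(\Sm L)\circ\bar L=(\Sn\bar L)\circ L .
\end{equation}
The inverse of $L$ is obtained by exchanging $u$ and $x$. The shifts of $z$ by $\tau_1$ and $\tau_2$ conjugate $L$ by $w\to-w$ and $w\to1/w$, so $L_*$ preserves twisted functions.

The matrix of $L$ formed from the coefficients of $Q_{\alpha,z}$ has determinant proportional to $\varphi(z)\varphi(\alpha-z)f_\alpha(u,x)$. Thus, modulo $\Lambda$, it degenerates only at $z=0$ and $z=\alpha$, where the determinant has simple zeros and
$$Q_{\alpha,0}=\varphi(\alpha)(u-w)(x-\tilde w),\qquad Q_{\alpha,\alpha}=\varphi(\alpha)(u-\tilde w)(x-w).$$
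So $L(0)$ has kernel $u$ and image $x$, while $L(\alpha)$ has kernel $x$ and image $u$.

Relations (\ref{prod}) for $Q_{\alpha,z}$ give
$$\frac{\partial\tilde w}{\partial w}=\frac{f_z(x,\tilde w)}{f_{z-\alpha}(x,w)}=\frac{f_{z-\alpha}(u,\tilde w)}{f_z(u,w)},$$
that is,
\begin{equation}\label{push}
L_*f_{z-\alpha}(x,\cdot)=f_z(x,\cdot),\qquad L_*f_z(u,\cdot)=f_{z-\alpha}(u,\cdot).
\end{equation}
At fixed $z$ they also give
\begin{equation}\label{theta}
d\tilde w=\frac{\partial\tilde w}{\partial w}\big(dw+\theta(w)\big),\qquad
\theta=\frac{f_{z-\alpha}(x,\cdot)\,du-f_z(u,\cdot)\,dx}{f_\alpha(u,x)} .
\end{equation}

\begin{lm}\label{hecke}
Let $c$ be a $\g$-valued power series at $z=0$, respectively $z=\alpha$. Then $L_*c$ has at most a simple pole there, and
$$\res_0L_*c=-\frac{c(0,u)}{f_\alpha(u,x)}\,e_x,\qquad \res_\alpha L_*c=\frac{c(\alpha,x)}{f_\alpha(u,x)}\,e_u .$$
If $c(0,u)=0$, then $\tilde c=L_*c$ satisfies $\tilde c(0,x)=0$ and $\tilde c_w(0,x)=-c_w(0,u)$.
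\end{lm}

\begin{proof}
Let $\ep$ be a local coordinate at the point. By the Smith normal form, $L=g_1\circ\delta\circ g_0^{-1}$, where $\delta(w)=\ep w$ and $g_0$, $g_1$ are regular and invertible. At $\ep=0$ the kernel is $g_0(\infty)$ and the image is $g_1(0)$. Now
$$\delta_*(c_0+c_1w+c_2w^2)=\ep c_0+c_1w+\ep^{-1}c_2w^2 .$$
So the residue is a constant times the value of $c$ at the kernel times $e_\xi$, where $\xi$ is the image. The two constants are read off from (\ref{push}). If $c_2$ vanishes at $\ep=0$, the field on the left has derivative $-c_1$ at its zero $\infty$, and the field on the right has derivative $c_1$ at its zero $0$.
\end{proof}

We next connect $L$ with Section \ref{sym}. Let $T_z$ be the endomorphism of $W$ attached to $Q_{\alpha,z}$. On the null cone of $\Delta$, the form $\Delta(T_zP)$ is a multiple of $\Delta(TP)$, and the multiple has a simple zero at $z=\alpha$. A quadratic form that vanishes on the cone is a multiple of $\Delta$, and $T_\alpha=\varphi(\alpha)$. Hence, near $\alpha$, the operator $T_z^2$ is a nonzero multiple of $1+t(z)T^2$, where $t(z)$ is a local coordinate at $\alpha$. Square roots near the identity are unique, so $Q_{\alpha,z}$ is proportional to $Q^{t(z)}$. Comparing biquadratics gives
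\begin{equation}\label{kt}
k^t=t\,f_z,\qquad G^t=t\,f_{\alpha-z}.
\end{equation}
The same argument applies to the vertical direction near $z=\beta$, with an extra sign because $k=-f_{-\beta}$.

From now on we regard $w^\pm$, $s_1$ as series in $z-\alpha$, and $\bar w^\pm$, $s_2$ as series in $z-\beta$. Then
\begin{equation}\label{Rz}
R_1=(F_{-z}s_1)(u),\qquad R_2=-(F_{-z}s_2)(u).
\end{equation}
By definition $Lw^\pm=\Sn w^\pm$. By (\ref{cube}), the series $\bar Lw^\pm$ solve the same recursion on the next row, and their constant terms are $u_{(\pm1,1)}$. The uniqueness in Lemma \ref{roots} gives $\bar Lw^\pm=\Sm w^\pm$. Together with the analogous statement for $\bar w^\pm$, this yields
\begin{equation}\label{cov}
L_*s_i=\Sn s_i,\qquad \bar L_*s_i=\Sm s_i\qquad(i=1,2).
\end{equation}

\subsection{The Lax matrix of the reduction}

Write $a(t)\,dt=\tilde a(z)\,dz$ near $\alpha$ and $b(t)\,dt=\tilde b(z)\,dz$ near $\beta$, and put
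\begin{equation}\label{V}
V(z)=\res_{\zeta=\alpha}\tilde a(\zeta)F_{z-\zeta}s_1(\zeta)+\res_{\zeta=\beta}\tilde b(\zeta)F_{z-\zeta}s_2(\zeta).
\end{equation}
This is the twisted function with the principal parts of $\tilde as_1$ at $\alpha$ and of $\tilde bs_2$ at $\beta$, and with no other poles. It depends only on the point of $\cO$, and it determines that point. By (\ref{Rz}),
$$R=V(0,u).$$
So the constraint says that $u$ is a root of the quadratic polynomial $V(0)$.

\begin{lm}\label{zc}
Let $Y=V-\tilde as_1$, a power series at $\alpha$. For any $a$ and $b$, and without imposing $R=0$,
\begin{equation}\label{zceq}
\Sn V-L_*V=\frac{R\,f_z(x,\cdot)-(\Sn R)\,f_{z-\alpha}(u,\cdot)}{f_\alpha(u,x)},\qquad Y(\alpha,x)=\Sn R .
\end{equation}
The analogous identities hold in the vertical direction.
\end{lm}

\begin{proof}
The function $\Sn V-L_*V$ is twisted and can have poles only at $0$, $\alpha$, $\beta$. By (\ref{cov}), it is regular at $\beta$ and equals $\Sn Y-L_*Y$ at $\alpha$. Lemma \ref{hecke} now determines its principal parts, and so
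$$\Sn V-L_*V=\frac{R\,f_z(x,\cdot)-Y(\alpha,x)\,f_{z-\alpha}(u,\cdot)}{f_\alpha(u,x)} .$$
Apply $L_*^{-1}$ and take the residue at $z=0$. By Lemma \ref{hecke} with $u$ and $x$ exchanged, the left side gives $-(\Sn R)\,e_u/f_\alpha(u,x)$. By (\ref{push}), the right side gives $-Y(\alpha,x)\,e_u/f_\alpha(u,x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hier}]
By Remark \ref{spec} we may take $Q$ elliptic, and by symmetry we may take $b=0$. The vertical version of (\ref{push}), together with (\ref{cov}), gives $(F_{-\zeta}\Sm s_1)(y)=(F_{\beta-\zeta}s_1)(y)$. Hence $\Sm R=V(\beta,y)$.

The map $L(\beta)$ sends $y$ to $v$ with derivative $-Q_y/Q_v$. Evaluating (\ref{zceq}) at $z=\beta$, $w=v$, and using (\ref{prod}) and (\ref{norm}), we obtain
$$\Sn\Sm R+\frac{Q_y}{Q_v}\,\Sm R=-\frac{k(x,v)R+G(u,v)\,\Sn R}{h(u,x)}=-\frac{Q_uR+Q_x\,\Sn R}{Q_v}.$$
This is (\ref{det}).
\end{proof}

On $\cM$ we have $R=\Sn R=\Sm R=0$. Put $\mu=V_w(0,u)$. Lemmas \ref{zc} and \ref{hecke} give
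\begin{equation}\label{laxeq}
V\circ\Phi=L_*V,\qquad V\circ\Psi=\bar L_*V,\qquad \mu\circ\Phi=\mu\circ\Psi=-\mu .
\end{equation}
A generic point of $\cM$ is determined by the pair $(u,V)$. Both $\Phi\Psi$ and $\Psi\Phi$ replace $u$ by $u_{(1,1)}$, and by (\ref{cube}) they act on $V$ in the same way. So the maps commute, and by Remark \ref{spec} they commute for every $Q\in\cQ$. By the construction of $\Phi$ and $\Psi$, the functions $u\circ\Phi^n\Psi^m$ then satisfy $Q=0$ and $R=0$ at every site. This proves the first sentence of Proposition \ref{main}(i).

\section{The symplectic form and the first integrals}\label{liou}

In this section we prove Proposition \ref{main}(ii).

\begin{lm}\label{sympl}
For every $Q\in\cQ$, the maps $\Phi$ and $\Psi$ preserve $\omega$.
\end{lm}

\begin{proof}
It suffices to treat $\Phi$, with $Q$ elliptic. We prove, without imposing the constraint, that
\begin{equation}\label{noether}
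\Sn\omega-\omega=d\left(\frac{R\,dx-(\Sn R)\,du}{h(u,x)}\right).
\end{equation}
The form $\theta$ in (\ref{theta}) satisfies the Maurer--Cartan equation $d\theta=\theta\wedge\partial_w\theta$. This gives $\la d\theta,s(\xi,\eta)\ra=2\,\theta(\xi)\wedge\theta(\eta)/(\xi-\eta)^2$. Using also (\ref{spin}), we find
$$\sigma(L\xi,L\eta)=\frac{(d\xi+\theta(\xi))\wedge(d\eta+\theta(\eta))}{(\xi-\eta)^2}=\sigma(\xi,\eta)+\tfrac12\,d\la s(\xi,\eta),\theta\ra .$$
Hence $\Sn\omega-\omega=\frac12\,d\Omega$, where
$$\Omega=\res_\alpha\la\tilde as_1,\theta\ra+\res_\beta\la\tilde bs_2,\theta\ra=-\res_0\la V,\theta\ra-\res_\alpha\la Y,\theta\ra .$$
The second equality is the residue theorem for the elliptic function $\la V,\theta\ra$.

The residues of $\theta$ at $0$ and $\alpha$ are $-e_u\,dx/f_\alpha(u,x)$ and $e_x\,du/f_\alpha(u,x)$. Since $V(0,u)=R$ and $Y(\alpha,x)=\Sn R$, we get $\Omega=2\big((\Sn R)\,du-R\,dx\big)/f_\alpha(u,x)$. This proves (\ref{noether}), and its right side vanishes on $\cM$.
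\end{proof}

For elliptic $Q$, the elliptic function $D(z)=\la V(z),V(z)\ra$ is invariant under both maps, by (\ref{laxeq}). The function $D-\tilde a^2$ has a pole of order at most $p$ at $\alpha$, and $D-\tilde b^2$ has a pole of order at most $q$ at $\beta$. The two residues of $D$ sum to zero. So $D$ lies in an $N$-dimensional affine space, with coordinates
\begin{equation}\label{int}
I_0=D(0),\qquad I_j=[\ep^{-j}]\,D(\alpha+\ep)\ \ (1\le j\le p),\qquad \bar I_j=[\ep^{-j}]\,D(\beta+\ep)\ \ (2\le j\le q).
\end{equation}
Here $[\ep^{-j}]$ denotes a Laurent coefficient. These are functions on $\cO$, and $I_0=\mu^2$ on $\cM$.

\begin{lm}\label{poly}
The polynomial $V(0)$ and the Laurent coefficients of $V$ at $\alpha$ and $\beta$ depend polynomially on $(Q,a,b)$.
\end{lm}

\begin{proof}
By (\ref{V}), it suffices to prove this for the expansions of $F$ at $-\alpha$, $\pm\beta$, $\pm(\alpha-\beta)$ and $0$, and for the changes of variable from $t$ to $\ep$.

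By (\ref{norm}) and (\ref{euler}), the Taylor coefficients of the odd function $F$ at the nonzero points are polynomials in the entries of $\hat h$, $\hat k$ and $\hat G$.

Equation (\ref{euler}) also gives $(F^2)'=-2\det F$. So $F_\ep^2=\wp(\ep)+\Theta$, where $\Theta$ is the traceless part of $\hat h^2$ and the scalar $\wp$ satisfies $\wp'^2=4\det(\wp+\Theta)$. Thus $\wp$ is a Weierstrass function whose invariants are polynomial in $\Theta$. It follows that $\ep F_\ep=(\ep^2\wp+\ep^2\Theta)^{1/2}$ has polynomial coefficients.

Finally, (\ref{kt}) gives $t/\tr\hat G^t=-1/\tr F_\ep$ for $z=\alpha+\ep$. The operator $\hat G^0$ is the identity, so the two sides are the series $t/3+\dots$ and $-\ep/3+\dots$, both with polynomial coefficients. Hence $t=-\ep+\dots$ has polynomial coefficients. In the vertical direction one finds $t=\ep+\dots$ in the same way.
\end{proof}

These polynomial formulas define $\mu$ and the functions (\ref{int}) for every $Q\in\cQ$. By Remark \ref{spec}, the functions (\ref{int}) remain integrals, and $\mu$ still changes sign under $\Phi$ and $\Psi$.

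\begin{lm}\label{invol}
The functions (\ref{int}) are in involution on $(\cO,\omega)$.
\end{lm}

\begin{proof}
We may take $Q$ elliptic and use the Adler--Kostant--Symes argument \cite{RS}. Consider pairs of $\g$-valued Laurent series at $\alpha$ and $\beta$, with the invariant form $(X,X')=(\res_\alpha+\res_\beta)\la X,X'\ra$. Every pair splits uniquely as $X=X_++X_-$. Here $X_+$ is a pair of power series, and $X_-$ is a twisted function with poles only at $\alpha$ and $\beta$. Such twisted functions form a Lie subalgebra, which is isotropic by the residue theorem.

A pair $X$ of power series acts on $\cO$ by infinitesimal M\"obius transformations, and (\ref{spin}) gives $\iota_X\omega=-\frac12\,d(X,V)$. So, if $dI=(X,dV)$ and $dI'=(X',dV)$ at a point, for pairs of power series $X$ and $X'$, then $\{I,I'\}$ is a constant multiple of $(V,[X,X'])$ there.

Each function (\ref{int}) is a linear combination of Laurent coefficients of $D$ at $\alpha$ and $\beta$. It can therefore be written as $\frac12(\psi V,V)$ for a pair $\psi$ of scalar Laurent polynomials. By isotropy, its differential is $((\psi V)_+,dV)$. Both $X=\psi V$ and $X'=\psi'V$ commute with $V$, and so
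$$(V,[X_+,X'_+])=(V,[X_-,X'_-])=0 .\qedhere$$
\end{proof}

\begin{lm}\label{indep}
If $r\not\equiv0$, the functions (\ref{int}) are functionally independent on $\cO$.
\end{lm}

The proof compares leading terms under a scaling of $\cO$, and is given in the Appendix.

It remains to transfer these facts to $\cM$. By Lemma \ref{roots}, $\cM$ is birational to a hypersurface in $\C\times\cO$, where the first coordinate is $u$. Suppose that its projection to $\cO$ is not dominant. Then the hypersurface is a cylinder, so the ratio of the two derivatives (\ref{top}) does not depend on $u$. That ratio is $-h(u,u_{(-1,0)})/h(u,u_{(1,0)})$, and its three arguments are independent on $\cM$. Hence $h$ is a product of functions of one variable.

Under the hypotheses of Proposition \ref{main}(ii), the projection $\cM\to\cO$ is therefore a local isomorphism on a dense open set. Lemmas \ref{sympl}, \ref{invol} and \ref{indep} complete the proof of (ii).

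\section{Linearization and growth of degrees}\label{lin}

\subsection{Proof of Proposition \ref{main}(iii)}

For elliptic $Q$, the squares of the eigenvalues (\ref{eig}) are distinct. So $\hat h^2$ is not scalar and $\hat h$ has rank at least two, which means that the hypotheses of (ii) hold.

Identify $c_0+c_1w+c_2w^2$ with the matrix $\left(\begin{smallmatrix}c_1/2&c_0\\-c_2&-c_1/2\end{smallmatrix}\right)$. Then $g_*$ is conjugation, and a root $\xi$ of $c$ is an eigenline with eigenvalue $-c'(\xi)/2$. Let $\cE$ be the rank two bundle on $E=\C/\Lambda$ whose sections satisfy
$$\psi(z+\tau_1)=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\psi(z),\qquad
\psi(z+\tau_2)=e^{-\pi iz/\tau_1}\begin{pmatrix}0&1\\1&0\end{pmatrix}\psi(z).$$
Twisted functions are the traceless meromorphic endomorphisms of $\cE$. None of them is holomorphic and nonzero, so the automorphisms of $\cE$ are scalars.

The affine space containing $D$ is stable under the addition of constants. By Lemma \ref{indep}, for generic initial data $D$ therefore has $2N$ simple zeros and $D(0)\neq0$. The Riemann surface $\pi:\Sigma\to E$ of $\sqrt D$ is then the spectral curve of $V$. It is smooth, of genus $N+1$, and unramified over $0$, $\alpha$ and $\beta$. We use two standard results.
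\begin{itemize}
\item The map $\cL\mapsto\pi_*\cL$ is a bijection from line bundles on $\Sigma$ to isomorphism classes of pairs formed by a rank two bundle and an endomorphism with poles bounded by $p\alpha+q\beta$ and spectral curve $\Sigma$. The determinant of $\pi_*\cL$ is the norm of $\cL$ times a fixed line bundle \cite{BNR}.
\item For a ramified double cover, the kernel of the norm map is connected \cite{Mum}. It is the Prym variety $\mathrm{Prym}(\Sigma)$, here of dimension $N$.
\end{itemize}

The pair $(\cE,V)$ thus gives a line bundle $\cL_V$, which depends algebraically on $V$ and lies in a fixed translate of $\mathrm{Prym}(\Sigma)$. It determines $V$, because the automorphisms of $\cE$ are scalars. In turn, $V$ and $\mu$ determine $u$, as the root of $V(0)$ with derivative $\mu$. So a generic level set of $(D,\mu)$ in $\cM$, which has pure dimension $N$, maps injectively into this translate. It is therefore birational to it. By (\ref{laxeq}), both values $\mu=\pm\sqrt{D(0)}$ occur, and $\Phi$ and $\Psi$ exchange them.

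Multiply the matrix of $L$ by the theta functions in the denominators of $\varphi(z)$ and $\varphi(\alpha-z)$. It becomes a holomorphic map $\cE\to\cE\otimes\mathcal N$ whose determinant has the divisor $(0)+(\alpha)$. The line bundle $\mathcal N$ does not depend on $u$ and $x$. By (\ref{laxeq}), this map intertwines $V$ and $V\circ\Phi$. Hence it comes from a map $\cL_V\to\cL_{V\circ\Phi}\otimes\pi^*\mathcal N$, which vanishes at one point $P_0$ over $0$ and one point $P_\alpha$ over $\alpha$. Therefore
\begin{equation}\label{transl}
\cL_{V\circ\Phi}=\cL_V(P_0+P_\alpha)\otimes\pi^*\mathcal N^{-1}.
\end{equation}

The two points correspond to the kernels of $L(0)$ and $L(\alpha)$. The first kernel is $u$, on which $V(0)$ has the eigenvalue $-\mu/2$. The second is $x=w_0^+$, which belongs to the branch of the eigenvalue asymptotic to $-\tilde a/2$. So the translation (\ref{transl}) depends only on $(D,\mu)$. The same holds for $\Psi$, and (iii) follows. \hfill$\Box$

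\subsection{Proof of the degree bound}

We use heights over the field $K=\C(\zeta)$. The height of a point of $\mathbb P^1(K)$ is its degree as a rational function. The following facts are in \cite[Chapters 4 and 5]{Lang}.
\begin{enumerate}
\item[(a)] If $g$ is a morphism of quasi-projective varieties over $K$, then $\hgt g(Z)\le c\,(1+\hgt Z)$ for a constant $c$ and all $K$-points $Z$.
\item[(b)] On an abelian variety over $K$, embedded by a symmetric very ample line bundle, the height differs by a bounded function from a nonnegative quadratic form $\widehat{\hgt}$.
\end{enumerate}

Let $Q$ be elliptic. Restrict the initial data to a very general line, with parameter $\zeta$. The degree of $u(n,m)$ is then its height. The integrals take values in $K$, and the construction above gives an abelian variety $\mathrm{Prym}(\Sigma)$ over $K$. We take the initial point as its origin. By (\ref{transl}), $\Phi^2$ and $\Phi\Psi$ are translations by $K$-points $\Gamma_1$ and $\Gamma_2$.

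The identification of $\cM$ with the family of translates of Prym varieties is an isomorphism between dense open sets, on which we may assume that $u$ and $u\circ\Phi$ are regular. Only countably many conditions are involved, so for a very general line all iterates of the initial point lie in this open set. Applying (a) to $u$ and $u\circ\Phi$, and then (b), we obtain
\begin{equation}\label{bound}
\deg u(2i+j,j),\ \ \deg u(2i+j+1,j)\ \le\ c\,\big(1+\widehat{\hgt}(i\Gamma_1+j\Gamma_2)\big).
\end{equation}
This is the required estimate for elliptic $Q$.

By Remark \ref{spec}, at a very general point of $\cU$ all the degrees $\deg u(n,m)$ take their largest values simultaneously. Such a point is elliptic. Its constant $C$ therefore serves for all of $\cU$, which completes the proof of Proposition \ref{main}. \hfill$\Box$

\section{The ABS equations and the five-point reduction}\label{five}

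For generic lattice parameters, the discriminants of the ABS equations are as follows, up to constant factors \cite{ABS}.
\begin{center}
\begin{tabular}{l|l}
$r(u)$ & equations\\ \hline
$0$ & H1, Q1$_{\delta=0}$, A1$_{\delta=0}$\\
$1$ & H2, Q1$_{\delta\ne0}$, A1$_{\delta\ne0}$\\
$u$ & Q2\\
$u^2$ & H3, A2\\
$u^2-\delta^2$ & Q3\\
$4u^3-g_2u-g_3$ & Q4
\end{tabular}
\end{center}
Among those with $r\not\equiv0$, only H3$_{\delta=0}$ has $h$ equal to a product of functions of one variable. Hence the reductions of all orders are Liouville integrable for every ABS equation, with the possible exception of H1 and the cases $\delta=0$ of H3, Q1 and A1. The degree bound holds for these four as well.

For the constraint of \cite{TTX} everything is explicit. Put $\bar x=u_{(-1,0)}$ and $\bar y=u_{(0,-1)}$. Let $G(x,\bar x;y,\bar y)$ be the polarization of $G$, obtained by the replacements $x^2\to x\bar x$, $x\to(x+\bar x)/2$, and similarly for $y$.

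\begin{prop}\label{fivept}
Let $Q\in\cQ$ and $R=R_1(0)+\lambda R_2(0)$, with $\lambda\ne0$. The four-dimensional maps $\Phi$ and $\Psi$ preserve
$$\omega=\frac{dx\wedge d\bar x}{(x-\bar x)^2}-\lambda\,\frac{dy\wedge d\bar y}{(y-\bar y)^2},\qquad
J=\frac{G(x,\bar x;y,\bar y)}{(x-\bar x)(y-\bar y)},$$
and change the sign of $\mu=\partial R/\partial u$. Under the hypotheses of Proposition \ref{main}(ii), $J$ and $\mu^2$ are independent and in involution. For very general $(Q,\lambda)$, the degree of $\Phi^{2i}$ lies between two positive multiples of $i^2$.
\end{prop}

\begin{proof}
Put $S=s(x,\bar x)$ and $S'=s(y,\bar y)$. For elliptic $Q$ we have $V=F_{z-\alpha}S-\lambda F_{z-\beta}S'$. So, for all $Q$,
$$V(0)=\hat hS+\lambda\hat kS',\qquad I_1=-2\lambda\la S,\hat GS'\ra=4\lambda J .$$
Everything except the lower bound now follows from Proposition \ref{main} and (\ref{laxeq}).

For the lower bound, first consider H1, that is, $Q=(u-v)(x-y)-\delta$ with $\delta\ne0$. Put $d=x-\bar x$ and $\varrho=(x-y)/d$. The constraint is $y-\bar y=\lambda d$. From $u_{(1,1)}=u-\delta/(x-y)$ and $u_{(1,-1)}=u-\delta/(x-\bar y)$ we find
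$$d\circ\Phi=-\frac{\delta}{d\,\varrho\,(\varrho+\lambda)},\qquad \varrho\circ\Phi=1-\lambda-\varrho .$$
Therefore
$$d\circ\Phi^{2i}=d\left(\frac{\varrho\,(\varrho+\lambda)}{(\varrho-1)(\varrho+\lambda-1)}\right)^{i}.$$
The fraction is not constant, so $\deg u(n,0)$ is unbounded for H1. By Remark \ref{spec} it is unbounded for very general $(Q,\lambda)$. Then (\ref{bound}) forces $\widehat{\hgt}(\Gamma_1)>0$. Fact (a), applied to the map from the level set to the Prym variety, gives $i^2\,\widehat{\hgt}(\Gamma_1)\le c\,(1+\deg\Phi^{2i})$.
\end{proof}

\begin{ex}
For Q4 in the form (\ref{Q4}), use the orthonormal coordinates
$$(S_1,S_2,S_3)=\frac{\big(x+\bar x,\ \sqrt{-1}\,(1+x\bar x),\ 1-x\bar x\big)}{x-\bar x},$$
and the same expressions $S'_j$ in $y$, $\bar y$. With the functions (\ref{eig}), the integrals are
$$I_1=-2\lambda\sum_{j=1}^3F^{(j)}_{\alpha-\beta}S_jS'_j,\qquad
I_0=\sum_{j=1}^3\big(F^{(j)}_\alpha S_j-\lambda F^{(j)}_\beta S'_j\big)^2 .$$
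These are the Hamiltonians of the two-site elliptic Gaudin model, which is the Schottky--Manakov top on $\mathfrak{so}(4)$ \cite{RS}. The four-dimensional mapping of \cite{TTX} is thus a discrete-time version of this top.
\end{ex}

\section{Conclusions and perspectives}\label{concl}

The four-dimensional mappings of \cite{TTX} are the first members of a family of reductions of dimension $2(p+q)$. All of these have zero algebraic entropy, for every equation in $\cQ$. Under the condition of Proposition \ref{main}(ii) they are Liouville integrable, which gives a lattice counterpart of Novikov's theorem for this class. For Q4 the generic invariant solution is given by abelian functions of arguments linear in $n$ and $m$, with one function for each parity of $n+m$.

Three questions are not settled here. We have not proved Liouville integrability when $r\equiv0$ or when $h$ factorizes, where the point symmetries should be taken into account. We have not treated constraints that contain point symmetries or depend explicitly on $n$ and $m$, such as those that give discrete Painlev\'e equations in \cite{TTX}. Finally, the exact degrees remain to be found. Their leading term is governed by the canonical heights of $\Gamma_1$ and $\Gamma_2$.

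\section*{Appendix. Proof of Lemma \ref{indep}}

Since $h$ and $k$ have the same discriminant, we may assume $p\ge q$. Let
$$A=\sum_{j=1}^pA_j\ep^{-j},\qquad B=\sum_{j=1}^qB_j\ep^{-j}$$
be the principal parts of $V$ at its two poles. For every $Q\in\cQ$, the formulas in the proof of Lemma \ref{poly} express $V(0)$ and the coefficients of the regular parts of $V$ linearly in the $A_j$ and $B_j$.

\medskip\noindent\emph{Step 1: leading terms.}
Use as coordinates on $\cO$ the coefficients of $\ep^j$ in $w^\pm$ and $\bar w^\pm$, and give them the weights $jq$ and $jp$, respectively. The part of highest weight of $A_j$ has weight $(p-j)q$, and that of $B_j$ has weight $(q-j)p$. These parts are obtained by keeping only the most singular terms of $\tilde a$ and $\tilde b$. We denote them by $A^0_j$, $B_j^0$, and the corresponding principal parts by $A^0$, $B^0$.

For $2\le j\le p$, the function $I_j$ consists of three kinds of terms:
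\begin{itemize}
\item $[\ep^{-j}]\la A,A\ra$, of weight $(2p-j)q$;
\item terms bilinear in $A_i$ and $A_l$ with $i\ge j$, of weight at most $(2p-j)q-q$;
\item terms bilinear in $A_i$ and $B_l$ with $i\ge j$, of weight at most $(2p-j)q-p$.
\end{itemize}
The same count applies to $\bar I_j$. So the leading parts of these $N-2$ integrals are
\begin{equation}\label{lead1}
[\ep^{-j}]\la A^0,A^0\ra\quad(2\le j\le p),\qquad [\ep^{-j}]\la B^0,B^0\ra\quad(2\le j\le q).
\end{equation}

The function $I_1$ has no terms quadratic in $A$. For elliptic $Q$, such terms would form the residue of an elliptic function with a single pole, and the general case follows by continuity. Also $V(0)=\hat hA_1-\hat kB_1+\dots$, where the omitted terms contain $A_j$ and $B_j$ with $j\ge2$. Hence the leading parts of $I_1$ and $I_0$ are
\begin{equation}\label{lead2}
2\la A_1^0,\hat GB_1^0\ra,\qquad \la\hat hA_1^0-\gamma\hat kB_1^0,\ \hat hA_1^0-\gamma\hat kB_1^0\ra,
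\end{equation}
where $\gamma=1$ if $p=q$ and $\gamma=0$ if $p>q$. The leading parts are limits of the rescaled integrals. It therefore suffices to prove that (\ref{lead1}) and (\ref{lead2}) are independent.

\medskip\noindent\emph{Step 2: the functions (\ref{lead1}).}
Up to a constant factor, $\ep^pA^0$ is a $\g$-valued polynomial $P(\ep)$ of degree less than $p$, subject only to $\la P,P\ra=1+O(\ep^p)$ and to $P(0)$ having finite roots. Let $c_p,\dots,c_{2p-2}$ be arbitrary, and factor
$$1+c_p\ep^p+\dots+c_{2p-2}\ep^{2p-2}=-4P_0(\ep)P_2(\ep)$$
with both factors of degree less than $p$. Then $P=P_0+P_2w^2$ is admissible, and $\la P,P\ra$ is the given polynomial. The same applies to $B^0$. So the functions (\ref{lead1}) take arbitrary values and are independent.

It also follows that $\la A_1^0,A_1^0\ra$ and $\la B_1^0,B_1^0\ra$ are generically nonzero. Each is either one of the functions (\ref{lead1}) or, for a simple pole, a nonzero constant.

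\medskip\noindent\emph{Step 3: the functions (\ref{lead2}).}
The group $SL_2\times SL_2$ acts by constant M\"obius transformations on $w^\pm$ and $\bar w^\pm$ separately, and preserves (\ref{lead1}). Along a generic orbit, the pair $(X,Z)=(A_1^0,B_1^0)$ ranges over a product of quadrics $\la X,X\ra=c_1$, $\la Z,Z\ra=c_2$, with $c_1c_2\ne0$. It remains to show that the two functions (\ref{lead2}) are independent on this product.

Replace $X$ by $X/\eta$. Up to constant factors, the two functions become
$$\la X,\hat GZ\ra,\qquad \la\hat hX-\eta\gamma\hat kZ,\ \hat hX-\eta\gamma\hat kZ\ra\qquad\text{on}\quad\la X,X\ra=\eta^2c_1 .$$
At $\eta=0$ the vector $X$ lies on the null cone, so generically $X=c\,e_\xi$ with $c\neq0$. The second function is then $c^2r(\xi)$, which is nonconstant and does not depend on $Z$. The first is $c\,\la G(\xi,\cdot),Z\ra$, which is nonconstant in $Z$ because $G\ne0$. Their differentials are therefore independent at some smooth point. This persists for small $\eta\ne0$, which proves the lemma. \hfill$\Box$

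\end{document}
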